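\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\w}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Ga}{\Gamma}
\newcommand{\Tau}{\mathrm{T}}
\newcommand{\Op}{\mathrm{O}}
\newcommand{\Bor}{\mathrm{Bor}}
\newcommand{\sone}{\mathsf{S}_1}
\newcommand{\sfin}{\mathsf{S}_{\mathrm{fin}}}
\newcommand{\ufin}{\mathsf{U}_{\mathrm{fin}}}
\newcommand{\Split}{\mathsf{Split}}
\newcommand{\wt}{\binom{\Om}{\Tau}}
\newcommand{\wg}{\binom{\Om}{\Ga}}
\newcommand{\tg}{\binom{\Tau}{\Ga}}
\newcommand{\bwt}{\binom{\Om_\Bor}{\Tau_\Bor}}
\newcommand{\PN}{\mathrm{P}(\w)}
\newcommand{\roth}{[\w]^{\w}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\FU}{\mathrm{FU}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
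\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\sub}{\subseteq}
\newcommand{\as}{\subseteq^*}
\newcommand{\sm}{\setminus}
\newcommand{\ZFC}{\mathsf{ZFC}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:roth}}
\newtheorem*{corB}{Corollary \ref{cor:indep}}
\newtheorem*{thmC}{Theorem \ref{thm:sone}}
\newtheorem*{thmD}{Theorem \ref{thm:square}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Towers, $\tau$-covers and the third row of the Scheepers diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}
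\subjclass[2020]{Primary: 54D20; Secondary: 03E17, 03E35, 05D10}
\keywords{$\tau$-covers, $\gamma$-sets, towers, products, Scheepers diagram, Milliken's theorem}

\begin{document}

\begin{abstract}
A set of reals is a $\gamma$-set if each of its open $\w$-covers contains a $\gamma$-cover.
The main problem on $\tau$-covers asks whether it is enough that each open $\w$-cover contains a $\tau$-cover.
We show that this is independent of $\ZFC$.
Assuming $\fp=\fc$, we use Milliken's theorem to construct a set that has the weaker property, even for Borel covers, and is not Hurewicz.
In $\ZFC$, we prove that every set with the weaker property is Rothberger in all finite powers, and that its square has the property only if it is a $\gamma$-set.
We also prove that $\sone(\Om,\Tau)$ is equivalent to the $\gamma$-property, which answers a question of Scheepers.
Applications to unions, products and splitting properties follow.
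\end{abstract}

\maketitle

\section{Introduction}

Throughout, a \emph{set of reals} is an infinite subspace of the Cantor space $\PN$.
A \emph{cover} of $X$ is a countable family of proper subsets of $X$ with union $X$.
Given classes $\cA$ and $\cB$ of covers, we consider four properties of $X$.
\begin{description}
\item[$\binom{\cA}{\cB}$] every cover of $X$ in $\cA$ has a subcover in $\cB$;
\item[$\sone(\cA,\cB)$] from any covers $\cU_0,\cU_1,\dotsc$ of $X$ in $\cA$ one can pick sets $U_n\in\cU_n$ so that $\{U_n:n\in\w\}$ is a cover in $\cB$;
\item[$\sfin(\cA,\cB)$] from any such covers one can pick finite, possibly empty, families $\cF_n\sub\cU_n$ so that $\bigcup_n\cF_n$ is a cover in $\cB$;
\item[$\ufin(\cA,\cB)$] from any such covers without finite subcovers one can pick finite families $\cF_n\sub\cU_n$ so that $\{\bigcup\cF_n:n\in\w\}$ is a cover in $\cB$.
\end{description}

We write $a\as b$ if $a\sm b$ is finite.
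The \emph{trace} of a point $x$ on a cover $\cU$ is the family $\cU(x):=\{U\in\cU:x\in U\}$.
The cover $\cU$ is
\begin{itemize}
\item an \emph{$\w$-cover} if each finite subset of $X$ lies in one of its members;
\item a \emph{$\tau$-cover} if all traces are infinite and any two of them are $\as$-comparable;
\item a \emph{$\gamma$-cover} if it is infinite and all traces are cofinite in $\cU$.
\end{itemize}
The symbols $\Op$, $\Om$, $\Tau$ and $\Ga$ stand for the classes of open covers, open $\w$-covers, open $\tau$-covers and open $\gamma$-covers.
The subscript $\Bor$ indicates Borel covers.
We have $\Ga\sub\Tau\sub\Om$.

Two simple facts will be used without comment.
First, each finite set lies in infinitely many members of an $\w$-cover, and so deleting finitely many members from an $\w$-, $\tau$- or $\gamma$-cover leaves a cover of the same kind.
Second, a subfamily of a $\tau$-cover is a $\tau$-cover whenever all traces on it are infinite.
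Every open $\w$-cover of a set of reals contains a countable one, so our restriction to countable covers is harmless.

Below is the relevant part of the Scheepers diagram~\cite{coc1,coc2}, with the property $\wt$ inserted in its third row.
The dashed implication is proved in this paper.
\[
\begin{tikzcd}[column sep=1cm]
\ufin(\Op,\Ga)\arrow[rr] & & \ufin(\Op,\Om)\arrow[r] & \sfin(\Op,\Op)\\
\sone(\Ga,\Ga)\arrow[u]\arrow[rr] & & \sone(\Ga,\Om)\arrow[u]\arrow[r] & \sone(\Ga,\Op)\arrow[u]\\
\sone(\Om,\Ga)\arrow[u]\arrow[r] & \wt\arrow[r,dashed] & \sone(\Om,\Om)\arrow[u]\arrow[r] & \sone(\Op,\Op)\arrow[u]
\end{tikzcd}
\]
The properties in the first row are those of Hurewicz, Scheepers and Menger, and $\sone(\Op,\Op)$ is the Rothberger property.
Gerlits and Nagy~\cite{GN} proved that $\sone(\Om,\Ga)$ is equivalent to $\wg$.
Sets with this property are called \emph{$\gamma$-sets}.

Let $\roth$ and $\Fin$ be the sets of infinite and of finite subsets of $\w$.
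An element of $\roth$ is also regarded as a function, namely its increasing enumeration.
The words \emph{bounded} and \emph{dominating} refer to the order $\le^*$ of eventual domination, and $\fb$ is the least size of an unbounded set.
Hurewicz subsets of $\roth$ are bounded, and Menger subsets of $\roth$ are not dominating.
A \emph{tower} is a set $\{y_\alpha:\alpha<\kappa\}\sub\roth$ such that $y_\beta\as y_\alpha$ and $y_\alpha\sm y_\beta$ is infinite whenever $\alpha<\beta$.
A family of sets is \emph{centered} if its finite intersections are infinite, and an infinite set almost contained in all its members is a \emph{pseudointersection} of the family.
The least size of a centered family in $\roth$ with no pseudointersection is $\fp$.
The equality $\fp=\fc$ follows from Martin's Axiom, and thus from the Continuum Hypothesis.

Towers and scales are the standard source of examples for the diagram.
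Galvin--Miller~\cite{GM} and Orenshtein--Tsaban~\cite{OT} obtained uncountable $\gamma$-sets by adding $\Fin$ to suitable towers.
Pawlikowski, Szewczak and Zdomskyy~\cite{PSZ} located products of scale sets in the second and third rows.
To show the limits of their results, they used a tower without $\Fin$, which acquires the property $\sone(\Om_\Bor,\Om_\Bor)$ after Cohen reals are added.
Here we ask how close to a $\gamma$-set such a tower can be.

The appropriate language is that of $\tau$-covers, introduced by Tsaban~\cite{tau,tautau} as the topological counterpart of towers.
The following question comes from the first issue of the SPM Bulletin.
The survey~\cite{OPIT} singles it out as the most important problem concerning $\tau$-covers.

\begin{prob}[{\cite[Problem 7.1]{OPIT}}]\label{prb:main}
Is $\wt$ equivalent to $\wg$?
\end{prob}

Cardinality arguments cannot separate these properties: for each of them, the least size of a set that fails it is $\fp$~\cite{GM,ShT}.
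The best partial result recorded in~\cite{OPIT} is that $\wt$ implies $\sfin(\Ga,\Tau)$~\cite{tautau}.
The following related question was also open.

\begin{prob}[{Scheepers, see \cite[Problem 7.3]{OPIT}}]\label{prb:sch}
Does $\sone(\Om,\Tau)$ imply the Hurewicz property?
\end{prob}

We solve both problems.
Our main result is a counterexample to the equivalence in Problem~\ref{prb:main}.

\begin{thmA}
Assume that $\fp=\fc$.
There is a set of reals that satisfies $\wt$, and even $\bwt$, but is not Hurewicz.
In particular, it is not a $\gamma$-set.
\end{thmA}

The difficulty is that enlarging the members of a $\tau$-cover may destroy the comparability of traces.
Thus it is not enough to put points into the selected sets, as one does when constructing $\gamma$-sets.
One must also control which of the remaining sets a point belongs to.
We achieve this with Milliken's Ramsey theorem for block sequences.

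The same rigidity has strong consequences in $\ZFC$.

\begin{thmB}
Every set of reals satisfying $\wt$ satisfies $\sone(\Om,\Om)$.
The same holds for Borel covers.
\end{thmB}

These two theorems determine which properties of the Scheepers diagram provably follow from $\wt$: exactly those that follow from $\sone(\Om,\Om)$.
They also show that some extra hypothesis is needed in Theorem~\ref{thm:main}.

\begin{corB}
The equivalence of $\wt$ and $\wg$ is independent of $\ZFC$.
\end{corB}

Next, we show that two natural strengthenings of $\wt$ do characterize $\gamma$-sets.
Item~(3) below answers Problem~\ref{prb:sch} in the affirmative.

\begin{thmC}
For sets of reals, and for both open and Borel covers, the following equivalences hold.
\begin{enumerate}
\item $\sone(\Ga,\Tau)=\sone(\Ga,\Ga)$.
\item $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$.
\item $\sone(\Om,\Tau)=\sone(\Om,\Ga)$.
\end{enumerate}
\end{thmC}

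\begin{thmD}
A set of reals $X$ is a $\gamma$-set if and only if $X^2$ satisfies $\wt$.
\end{thmD}

As consequences we also settle Problems 7.2, 7.5, 7.6(1) and 8.1 of~\cite{OPIT}, and we derive the product counterexample of~\cite[Theorem 5.8]{PSZ} from $\fp=\fc$.

\section{Towers of block sequences}

This section is devoted to the following theorem.

\begin{thm}\label{thm:main}
Assume that $\fp=\fc$.
There is a set of reals that satisfies $\wt$, and even $\bwt$, but is not Hurewicz.
In particular, it is not a $\gamma$-set.
\end{thm}

A \emph{block sequence} is a sequence $\ba=\langle a_i:i\in\w\rangle$ of nonempty finite subsets of $\w$, called \emph{blocks}, with $\max a_i<\min a_{i+1}$ for all $i$.
Block sequences form a Polish space, with the topology inherited from the countable power of the discrete space $\Fin$.
We use the following notation.
\begin{itemize}
\item $\bigcup\ba$ is the union of all blocks, and $\ba/m:=\langle a_i:i>m\rangle$.
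\item $\FU(\ba)$ is the set of nonempty unions of finitely many blocks of $\ba$.
\item $[\ba]$ is the set of finite modifications of unions of infinitely many blocks of $\ba$.
\item $\bb\le\ba$ means that all blocks of $\bb$ are in $\FU(\ba)$, and $\bb\le^*\ba$ means that all but finitely many are.
\end{itemize}
Both relations are transitive, and $\bb\le^*\ba$ implies $\bigcup\bb\in[\ba]$.
We call $\bb$ \emph{homogeneous} for a set $\cB$ of block sequences if either all or none of the block sequences $\be\le\bb$ belong to $\cB$.

\begin{thm}[Milliken~\cite{Mil}]\label{thm:milliken}
For every block sequence $\ba$ and every Borel set $\cB$ of block sequences, some $\bb\le\ba$ is homogeneous for $\cB$.
\end{thm}

The next two lemmas are standard in the theory of ordered-union ultrafilters; compare~\cite{Blass}.

\begin{lem}\label{lem:diag}
Let $\ba$ be a block sequence.
For $n\in\w$ and $s\in\Fin$, let $\cB_{n,s}$ be a Borel set of block sequences.
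There is $\bb\le\ba$ such that $\bb/m$ is homogeneous for $\cB_{n,s}$ whenever $n\le m$ and $s\sub[0,\max b_m]$.
\end{lem}

\begin{proof}
Put $\ba^0:=\ba$.
Given $\ba^m$, let $b_m$ be its first block.
Finitely many applications of Theorem~\ref{thm:milliken} give $\ba^{m+1}\le\ba^m/0$ that is homogeneous for all sets $\cB_{n,s}$ with $n\le m$ and $s\sub[0,\max b_m]$.
Then $\bb\le\ba$, and $\bb/m\le\ba^{m+1}$ for all $m$.
\end{proof}

\begin{lem}\label{lem:bound}
Every $\le^*$-decreasing sequence $\langle\ba^\xi:\xi<\delta\rangle$ of block sequences with $\delta<\fp$ has a $\le^*$-lower bound.
\end{lem}

\begin{proof}
We may assume that $\delta>0$.
The sets $\{t\in\FU(\ba^\xi):\min t\ge n\}$, for $\xi<\delta$ and $n\in\w$, form a centered family of fewer than $\fp$ subsets of the countable set $\Fin\sm\{\emptyset\}$.
Let $P$ be its pseudointersection.
The minima of the elements of $P$ are unbounded, so there is a block sequence with all blocks in $P$.
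It is a lower bound.
\end{proof}

The following lemma is the heart of the construction.
The second step of its proof adapts the Galvin--Miller lemma~\cite[Lemma 1.2]{GM}: there a point enters a set by omitting an interval, and here by containing a block.
The third step controls what happens when the block is omitted.

\begin{lem}\label{lem:key}
Let $B_0,B_1,\dotsc$ be Borel subsets of $\PN$, and let $\ba$ be a block sequence.
There is $\bb\le\ba$ with the following property.

Suppose that $Z\sub\PN$ has cardinality less than $\fp$, contains all finite modifications of $\bigcup\bb$, and each finite subset of $Z$ lies in $B_n$ for infinitely many $n$.
Then there are a block sequence $\bd\le\bb$ and numbers $l_0<l_1<\dotsb$ such that the sets
\[
T(x):=\{k\in\w:x\in B_{l_k}\}
\]
satisfy the following conditions.
\begin{enumerate}
\item For $x\in Z$, the set $T(x)$ is cofinite.
\item For $x\in[\bd]$, the set $T(x)$ is cofinite or is a finite modification of $\{k:d_k\sub x\}$.
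\end{enumerate}
\end{lem}

\begin{proof}
\emph{Step 1.}
Let $\bb\le\ba$ be given by Lemma~\ref{lem:diag} for the Borel sets
\[
\cB_{n,s}:=\Bigl\{\be:s\cup\bigcup\be\in B_n\Bigr\}.
\]
Let $Z$ be as in the statement.
The sets $\{n:z\in B_n\}$, for $z\in Z$, form a centered family of size less than $\fp$.
Let $A$ be its pseudointersection.

\emph{Step 2.}
We define numbers $0=m_0<m_1<\dotsb$ and elements $n_0<n_1<\dotsb$ of $A$.
Suppose that $m_j$ is given.
The finitely many sets $s\cup\bigcup(\bb/m_j)$ with $s\sub[0,\max b_{m_j}]$ belong to $Z$.
Choose $n_j\in A$, larger than the numbers $n_i$ chosen before, such that all these sets belong to $B_{n_j}$.
Then take $m_{j+1}>\max\{m_j,n_j\}$, and put
\[
c_j:=\bigcup\{b_i:m_j<i\le m_{j+1}\}.
\]
This gives a block sequence $\bc\le\bb$ with $\max c_j=\max b_{m_{j+1}}$.

Let $j\ge1$ and $s\sub[0,\max c_{j-1}]$.
The choice of $n_j$ says that $\bb/m_{j+1}$ belongs to $\cB_{n_j,s\cup c_j}$.
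By Step~1, the sequence $\bb/m_{j+1}$ is homogeneous for this set.
Therefore
\begin{equation}\label{eq:in}
s\cup c_j\cup v\in B_{n_j}\quad\text{whenever $v$ is a union of infinitely many blocks of $\bc/j$.}
\end{equation}

\emph{Step 3.}
For $t\in\FU(\bc)$, put $\nu(t):=n_j$, where $j$ is the least number with $c_j\sub t$.
For $s\in\Fin$, the set
\[
\mathcal{C}_s:=\Bigl\{\be\le\bc:s\cup\bigcup_{i\ne1}e_i\in B_{\nu(e_1)}\Bigr\}
\]
is Borel.
By Lemma~\ref{lem:diag}, there is $\bd\le\bc$ such that $\bd/r$ is homogeneous for $\mathcal{C}_s$ whenever $s\sub[0,\max d_r]$.
Put $l_k:=\nu(d_k)$.
These numbers increase and belong to $A$, which gives~(1).

To verify~(2), fix $x\in[\bd]$.
There are a number $r$, a set $s\sub[0,\max d_r]$ and an infinite set $C$ of numbers greater than $r$ such that
\[
x=s\cup\bigcup_{k\in C}d_k.
\]

Let $k\in C$, and let $j$ be the least number with $c_j\sub d_k$.
Then $j\ge1$ and $\max d_r\le\max c_{j-1}$.
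Thus $x$ is the union of a subset of $[0,\max c_{j-1}]$, the block $c_j$, and infinitely many blocks of $\bc/j$.
By~\eqref{eq:in}, we have $x\in B_{n_j}=B_{l_k}$.
Hence $C\sub T(x)$.

Now let $k\notin C$ and $k>\min C$.
Put
\[
e_0:=\bigcup\{d_i:i\in C,\ i<k\},\qquad e_1:=d_k,
\]
and let $e_2,e_3,\dotsc$ list the blocks $d_i$ with $i\in C$ and $i>k$.
Then $\be\le\bd/r$ and $x=s\cup\bigcup_{i\ne1}e_i$.
So $k\in T(x)$ if and only if $\be\in\mathcal{C}_s$.
Since $\bd/r$ is homogeneous for $\mathcal{C}_s$, either all such numbers $k$ are in $T(x)$ or none is.
In the first case $T(x)$ is cofinite.
In the second it is a finite modification of $C$, and hence of $\{k:d_k\sub x\}$.
\end{proof}

For later use, we construct two towers at once.

\begin{prop}\label{prp:towers}
Assume that $\fp=\fc$.
There are towers $\{y^i_\alpha:\alpha<\fc\}$, for $i=0,1$, with the following properties.
\begin{enumerate}
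\item For each $f\in\w^\w$, there is $\alpha<\fc$ such that no interval $[n,f(n)]$ meets both $y^0_\alpha$ and $y^1_\alpha$.
\item Both towers are unbounded.
\item For $i=0,1$, the set $X_i$ of all finite modifications of the sets $y^i_\alpha$ satisfies $\bwt$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\langle f_\alpha:\alpha<\fc\rangle$ list all strictly increasing functions in $\w^\w$.
Let $\langle\langle B^\alpha_n:n\in\w\rangle:\alpha<\fc\rangle$ list all sequences of Borel subsets of $\PN$.
By recursion on $\alpha<\fc$, we define block sequences $\bd^{i,\alpha}\le\bb^{i,\alpha}$ such that $\bb^{i,\beta}\le^*\bd^{i,\alpha}$ for $\alpha<\beta$, and we put $y^i_\alpha:=\bigcup\bb^{i,\alpha}$.

At stage $\alpha$, use Lemma~\ref{lem:bound} to find, for $i=0,1$, a $\le^*$-lower bound of the sequences $\bd^{i,\xi}$ with $\xi<\alpha$.
Select blocks from these two lower bounds alternately.
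Do so in such a way that infinitely many blocks of each are skipped, and each selected block has minimum greater than $f_\alpha(\max t)$, where $t$ is the block selected just before it.
Let $\ba^0$ and $\ba^1$ be the resulting subsequences.
No interval $[n,f_\alpha(n)]$ meets both $\bigcup\ba^0$ and $\bigcup\ba^1$.

For $i=0,1$, let $\bb^{i,\alpha}\le\ba^i$ be given by Lemma~\ref{lem:key} for the sets $B^\alpha_n$.
Let $Z^i_\alpha$ be the set of all finite modifications of the sets $y^i_\xi$ with $\xi\le\alpha$.
Then $|Z^i_\alpha|<\fc=\fp$.
If each finite subset of $Z^i_\alpha$ lies in $B^\alpha_n$ for infinitely many $n$, let $\bd^{i,\alpha}$ be the block sequence that Lemma~\ref{lem:key} provides for $Z^i_\alpha$.
Otherwise, put $\bd^{i,\alpha}:=\bb^{i,\alpha}$.
This completes the recursion.
Since we skipped infinitely many blocks at each stage, we obtain two towers.

(1) Take $\alpha$ such that $f(n)\le f_\alpha(n)$ for all $n$.

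(2) If $n\in y^{1-i}_\alpha$, then $y^i_\alpha$ is disjoint from $[n,f_\alpha(n)]$.
As $y^i_\alpha(n)\ge n$, we get $y^i_\alpha(n)>f_\alpha(n)$.
Thus $y^i_\alpha\not\le^*f_\alpha$ for every $\alpha$.

(3) Fix $i$ and drop it from the notation.
Let $\{U_n:n\in\w\}$ be a Borel $\w$-cover of $X$, enumerated without repetitions.
There is $\alpha$ with $U_n=B^\alpha_n\cap X$ for all $n$.
Each finite subset of $Z_\alpha$ lies in infinitely many sets $U_n$, so $\bd:=\bd^\alpha$ was provided by Lemma~\ref{lem:key}.
Let $l_k$ and $T(x)$ be as in that lemma.
For $\beta>\alpha$, we have $y_\beta\in[\bd]$.
Hence the sets
\[
C_\beta:=\{k:d_k\sub y_\beta\}\qquad(\alpha<\beta<\fc)
\]
are infinite, and they are $\as$-decreasing.

Let $x\in X$.
If $x\in Z_\alpha$, then $T(x)$ is cofinite.
Otherwise, $x$ is a finite modification of $y_\beta$ for some $\beta>\alpha$, and $T(x)$ is cofinite or is a finite modification of $C_\beta$.
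Thus the sets $T(x)$, for $x\in X$, are infinite and pairwise $\as$-comparable.
This means that $\{U_{l_k}:k\in\w\}$ is a $\tau$-cover of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $X_0$ from Proposition~\ref{prp:towers} satisfies $\bwt$, and hence $\wt$.
It is an unbounded subset of $\roth$, so it is not Hurewicz.
\end{proof}

\section{$\tau$-covers without $\gamma$-subcovers}

We now turn to results in $\ZFC$.

\begin{thm}\label{thm:roth}
Every set of reals satisfying $\wt$ satisfies $\sone(\Om,\Om)$.
The same holds for Borel covers.
\end{thm}

The proof exploits a $\tau$-cover with no $\gamma$-subcover.
We keep this cover on a small clopen part of the space, and use the given covers on the rest.
Comparability of traces then transfers information from the first part to the second.
The arguments for open and for Borel covers are identical, and we write them once.

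\begin{defn}
Let $\cW$ be a $\tau$-cover of $X$.
A set $Y\sub X$ is \emph{$\cW$-small} if there is an infinite family $\cW'\sub\cW$ such that $\cW'\as\cW(y)$ for all $y\in Y$.
\end{defn}

Singletons are $\cW$-small, and $X$ is $\cW$-small if and only if $\cW$ has a $\gamma$-subcover.
A set that is not $\cW$-small lies in only finitely many members of $\cW$.

\begin{lem}\label{lem:small}
Let $\cW$ be a $\tau$-cover of a set of reals $X$ with no $\gamma$-subcover.
\begin{enumerate}
\item A countable union of $\cW$-small sets is $\cW$-small.
\item Some point $z\in X$ has no $\cW$-small neighborhood.
\item The set $X$ is the union of two disjoint clopen sets, neither of which is $\cW$-small.
\item If $Y\sub X$ is not $\cW$-small, then $\{W\cap Y:W\in\cW\}\sm\{Y\}$ is a $\tau$-cover of $Y$ with no $\gamma$-subcover.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $\cW'$ witness that $Y$ is $\cW$-small.
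There is $x\in X$ with $\cW'\not\as\cW(x)$.
For $y\in Y$, we cannot have $\cW(y)\as\cW(x)$, and so $\cW(x)\as\cW(y)$.
Thus smallness is always witnessed by a trace.
Countably many traces form a centered family, and its pseudointersection witnesses the smallness of the union.

(2) Otherwise, $X$ is a union of countably many $\cW$-small open sets, contrary to~(1).

(3) Let $z$ be as in~(2).
The set $X\sm\{z\}$ is a countable union of clopen sets.
By~(1), one of them is not $\cW$-small.
Its complement is a neighborhood of $z$.

(4) Only finitely many members of $\cW$ contain $Y$, so the family in question is an $\w$-cover of $Y$.
In particular, all traces on it are infinite.
Their comparability is inherited from $\cW$.
A $\gamma$-subcover would lift to an infinite subfamily of $\cW$ witnessing that $Y$ is $\cW$-small.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $X$ be a set of reals satisfying $\wt$, let $\cW$ be a $\tau$-cover of $X$, and let $N\sub X$ be a clopen set that is not $\cW$-small.
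For any $\w$-covers $\cU_0,\cU_1,\dotsc$ of $X$, there are sets $U_n\in\cU_n$ such that each finite subset of $X\sm N$ lies in some $U_n$.
\end{lem}

\begin{proof}
Enumerate the members of $\cW$ that do not contain $N$ as $W_0,W_1,\dotsc$, without repetitions.
They form an $\w$-cover of $X$.
Therefore so does the family
\[
\{(U\sm N)\cup(W_n\cap N):n\in\w,\ U\in\cU_n\}.
\]
Let $\cV$ be a $\tau$-cover contained in this family.
For each $V\in\cV$, fix a number $n(V)$ and a set $U(V)\in\cU_{n(V)}$ that represent $V$ in the above form.
For $y\in N$, we have $y\in V$ if and only if $y\in W_{n(V)}$.
Put $A:=\{n(V):V\in\cV\}$.

\emph{Claim 1. For each finite set $H\sub N$, there are infinitely many $n\in A$ with $H\sub W_n$.}

Given $m$, add to $H$ a point of $N\sm W_n$ for each $n<m$.
The enlarged set lies in some $V\in\cV$.
Then $n(V)\ge m$ and $H\sub W_{n(V)}$.

\emph{Claim 2. For each $x\in X$, there is $y\in N$ with $\cV(y)\as\cV(x)$.}

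Suppose that this fails for $x$.
Then $\cV(x)\as\cV(y)$ for all $y\in N$.
Taking $y\in N\sm W_n$, we see that for each $n$ only finitely many sets $V\in\cV(x)$ have $n(V)=n$.
Since $\cV(x)$ is infinite, so is the family $\{W_{n(V)}:V\in\cV(x)\}$.
Each point of $N$ belongs to all but finitely many of its members.
Thus $N$ is $\cW$-small, a contradiction.

For $n\in A$, choose $V_n\in\cV$ with $n(V_n)=n$, and put $U_n:=U(V_n)$.
For $n\notin A$, choose any $U_n\in\cU_n$.
Let $F\sub X\sm N$ be finite.
By Claim~2, there is a finite set $H\sub N$ such that all but finitely many members of $\cV$ containing $H$ also contain $F$.
The sets $V_n$ are distinct, and by Claim~1 infinitely many of them contain $H$.
Hence $F\sub V_n\sm N\sub U_n$ for some $n\in A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:roth}]
Let $X$ satisfy $\wt$.
If $X$ satisfies $\wg$, then it satisfies $\sone(\Om,\Ga)$~\cite{GN,CBC}, and we are done.
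Otherwise, $X$ has an $\w$-cover with no $\gamma$-subcover, and hence a $\tau$-cover $\cW$ with no $\gamma$-subcover.
Let $z$ be as in Lemma~\ref{lem:small}(2), and let $N_0,N_1,\dotsc$ be a base at $z$ consisting of clopen sets.

Let $\cU_0,\cU_1,\dotsc$ be $\w$-covers of $X$.
We may assume that all their members contain $z$.
Partition $\w$ into infinite sets $I_0,I_1,\dotsc$.
For each $j$, apply Lemma~\ref{lem:transfer} to $N_j$ and the covers $\cU_n$ with $n\in I_j$, obtaining sets $U_n\in\cU_n$.
Each finite subset of $X$ lies in $(X\sm N_j)\cup\{z\}$ for some $j$, and thus in some $U_n$.
\end{proof}

\begin{cor}\label{cor:indep}
The equivalence of $\wt$ and $\wg$ is independent of $\ZFC$.
\end{cor}

\begin{proof}
By Theorem~\ref{thm:main}, it fails under the Continuum Hypothesis.
In Laver's model~\cite{Laver}, all strong measure zero sets, and hence all Rothberger sets of reals, are countable.
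By Theorem~\ref{thm:roth}, every set satisfying $\wt$ in that model is countable, and so it is a $\gamma$-set.
\end{proof}

The next corollary answers~\cite[Problem 7.2]{OPIT}.

\begin{cor}\label{cor:sfin}
For sets of reals, $\wt$ is equivalent to $\sfin(\Om,\Tau)$.
The same holds for Borel covers.
\end{cor}

\begin{proof}
Applying $\sfin(\Om,\Tau)$ to a constant sequence gives $\wt$.
Conversely, assume $\wt$, and let $\cU_0,\cU_1,\dotsc$ be $\w$-covers.
By Theorem~\ref{thm:roth}, there are sets $U_n\in\cU_n$ that form an $\w$-cover.
Let $\cV$ be a $\tau$-subcover of it, and put $\cF_n:=\{U_n\}\cap\cV$.
\end{proof}

\section{$\gamma$-sets}

In Corollary~\ref{cor:sfin} we selected at most one set from each cover.
Requiring exactly one leads to a different property.

\begin{thm}\label{thm:sone}
For sets of reals, and for both open and Borel covers, the following equivalences hold.
\begin{enumerate}
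\item $\sone(\Ga,\Tau)=\sone(\Ga,\Ga)$.
\item $\sone(\Tau,\Tau)=\sone(\Tau,\Ga)$.
\item $\sone(\Om,\Tau)=\sone(\Om,\Ga)$.
\end{enumerate}
\end{thm}

Mildenberger, Shelah and Tsaban~\cite{MST} showed that~(2) is equivalent to the preservation of $\sone(\Tau,\Tau)$ by finite unions.
The following lemma is in the spirit of their result.
The additional point is that a single set can be cut into two parts to which the lemma applies.

\begin{lem}\label{lem:halves}
Let $\cA\in\{\Ga,\Tau\}$.
Suppose that $X$ is the union of disjoint clopen sets $N_0$ and $N_1$, neither of which satisfies $\sone(\cA,\Ga)$.
Then $X$ does not satisfy $\sone(\cA,\Tau)$.
\end{lem}

\begin{proof}
For $i=0,1$, let the covers $\cU^i_0,\cU^i_1,\dotsc$ witness that $N_i$ fails $\sone(\cA,\Ga)$.
The families
\[
\cV_{2n+i}:=\{U\cup N_{1-i}:U\in\cU^i_n\}
\]
are covers of $X$ in $\cA$.
After deleting finitely many members from each of them, we may assume that no set belongs to infinitely many families $\cV_k$.

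Pick any sets $V_k\in\cV_k$.
For $i=0,1$, the family $\{V_{2n+i}\cap N_i:n\in\w\}$ is infinite and is not a $\gamma$-cover of $N_i$.
So there is a point $x_i\in N_i$ outside infinitely many distinct sets $V_{2n+i}$.
All these sets contain $x_{1-i}$.
Hence the traces of $x_0$ and $x_1$ on $\{V_k:k\in\w\}$ are incomparable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sone}]
In each item, the right-hand property clearly implies the left-hand one.

(1) Suppose that $X$ fails $\sone(\Ga,\Ga)$.
This property is preserved by countable unions, for open and for Borel covers (\cite{wqn}; see also~\cite[Section 2]{add}), and finite sets have it vacuously.
Hence there is a point $z\in X$ all of whose neighborhoods fail it.
The set $X\sm\{z\}$ is a countable union of clopen sets, and one of them, say $N_0$, must fail it too.
Apply Lemma~\ref{lem:halves} to $N_0$ and $N_1:=X\sm N_0$.

(2) Let $X$ satisfy $\sone(\Tau,\Tau)$.
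Suppose that $X$ has a $\tau$-cover with no $\gamma$-subcover.
By items (3) and (4) of Lemma~\ref{lem:small}, the set $X$ splits into two clopen sets that fail $\tg$, and hence fail $\sone(\Tau,\Ga)$.
This contradicts Lemma~\ref{lem:halves}.
Thus $X$ satisfies $\tg$.
By~(1), it also satisfies $\sone(\Ga,\Ga)$.
These two properties together give $\sone(\Tau,\Ga)$.

(3) The property $\sone(\Om,\Tau)$ implies both $\wt$ and $\sone(\Tau,\Tau)$.
By~(2), it implies $\tg$ as well.
So it implies $\wg$, which is equivalent to $\sone(\Om,\Ga)$.
\end{proof}

Our second characterization uses products.

\begin{thm}\label{thm:square}
A set of reals $X$ is a $\gamma$-set if and only if $X^2$ satisfies $\wt$.
\end{thm}

\begin{proof}
Finite powers of $\gamma$-sets are $\gamma$-sets~\cite{coc2}, which gives one implication.
Suppose that $X^2$ satisfies $\wt$ and $X$ is not a $\gamma$-set.
Considering covers by sets of the form $U\times X$, we see that $X$ satisfies $\wt$.

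Take an open $\w$-cover of $X$ with no $\gamma$-subcover, and refine it to an $\w$-cover by clopen sets.
The refinement has no $\gamma$-subcover either.
Let $\cW$ be a $\tau$-cover contained in the refinement.
We may assume that all members of $\cW$ contain a fixed point $x_0$.
For $W\in\cW$, define the clopen set
\[
W^*:=\{(x,y)\in X^2:x\in W\text{ or }y\notin W\}.
\]
Then $W\times X\sub W^*$, and $(x,x_0)\in W^*$ if and only if $x\in W$.
Hence the sets $W^*$ are distinct and form an $\w$-cover of $X^2$.

Let $\cV\sub\cW$ be such that $\{W^*:W\in\cV\}$ is a $\tau$-cover of $X^2$.
The points $(x,x_0)$ show that $\cV$ is a $\tau$-cover of $X$.
There is no $\as$-least trace on $\cV$, since such a trace would be a $\gamma$-subcover of $\cW$.
So there are points $x_1,x_2,x_3\in X$ for which the families
\[
\cV(x_1)\sm\cV(x_2)\qquad\text{and}\qquad\cV(x_2)\sm\cV(x_3)
\]
are infinite.
These two families are disjoint.
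The first consists of the sets $W\in\cV$ with $(x_2,x_1)\notin W^*$, and the second of those with $(x_3,x_2)\notin W^*$.
Thus the traces of $(x_2,x_1)$ and $(x_3,x_2)$ are incomparable, a contradiction.
\end{proof}

The following answers~\cite[Problem 7.6(1)]{OPIT}.

\begin{cor}\label{cor:powers}
The property $\sone(\Om,\Tau)$ is preserved by finite powers.
If $\fp=\fc$, then $\sfin(\Om,\Tau)$ is not.
\end{cor}

\begin{proof}
The first assertion follows from Theorem~\ref{thm:sone}(3).
For the second, combine Theorem~\ref{thm:main}, Corollary~\ref{cor:sfin} and Theorem~\ref{thm:square}.
\end{proof}

The property $\sone(\Om,\Om)$ is preserved by finite powers~\cite{coc2}.
So the square of the set from Theorem~\ref{thm:main} satisfies $\sone(\Om,\Om)$ but not $\wt$.
Under $\fp=\fc$, the property $\wt$ therefore lies strictly between its two neighbors in the third row.

\section{Applications to unions and products}

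\begin{thm}\label{thm:union}
Assume that $\fp=\fc$.
There are sets of reals $X_0$ and $X_1$ satisfying $\bwt$ such that $X_0\cup X_1$ is not Scheepers and $X_0\times X_1$ is not Menger.
\end{thm}

\begin{proof}
Take the sets from Proposition~\ref{prp:towers}, and put
\[
O_{n,m}:=\{x\in X_0\cup X_1:x\cap[n,m]\ne\emptyset\}.
\]
For each $n$, the sets $O_{n,m}$ form an increasing open cover of $X_0\cup X_1$.
It has no finite subcover, because $X_0$ is closed under finite modifications.
For each $f\in\w^\w$, there is $\alpha$ such that no set $O_{n,f(n)}$ contains both $y^0_\alpha$ and $y^1_\alpha$.
Hence these covers witness that $X_0\cup X_1$ is not Scheepers.
In the same way, the sets $O_{n,m}\times O_{n,m}$ witness that $X_0\times X_1$ is not Menger.
\end{proof}

This allows us to answer all parts of~\cite[Problem 7.5]{OPIT}.

\begin{cor}
The following assertions hold for both open and Borel covers.
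\begin{enumerate}
\item The properties $\sone(\Ga,\Tau)$ and $\sone(\Tau,\Tau)$ are preserved by countable unions of sets of reals.
\item If $\fp=\fc$, then none of $\sfin(\Tau,\Tau)$, $\sfin(\Ga,\Tau)$ and $\ufin(\Op,\Tau)$ is preserved by unions of two sets.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Theorem~\ref{thm:sone}, the first property is $\sone(\Ga,\Ga)$, and the second is the conjunction of $\sone(\Ga,\Ga)$ and $\tg$.
We have already noted that $\sone(\Ga,\Ga)$ is preserved by countable unions.
For $\tg$, this follows from items (1) and (4) of Lemma~\ref{lem:small}.

(2) Each of these properties follows from $\sfin(\Om,\Tau)$ and implies the Scheepers property~\cite{tautau}.
Apply Corollary~\ref{cor:sfin} and Theorem~\ref{thm:union}.
\end{proof}

A \emph{$\fb$-scale} is an unbounded, $\le^*$-increasing sequence of length $\fb$ in $\roth$.
Its union with $\Fin$ is a \emph{$\fb$-scale set}.
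By~\cite[Theorem 2.2]{PSZ}, the product of a $\fb$-scale set and a set satisfying $\sone(\Ga_\Bor,\Ga_\Bor)$ satisfies $\sone(\Ga,\Om)$.
In a Cohen extension, this fails for a factor satisfying $\sone(\Om_\Bor,\Om_\Bor)$~\cite[Theorem 5.8]{PSZ}.
Our tower replaces the forcing argument.
The rest of the proof below is the argument of Repov\v{s} and Zdomskyy~\cite{RZ} that was used in~\cite{PSZ}.

\begin{thm}
Assume that $\fp=\fc$.
There are a $\fb$-scale set and a set satisfying $\bwt$, and hence $\sone(\Om_\Bor,\Om_\Bor)$, whose product is not Menger.
\end{thm}

\begin{proof}
Let $y_\alpha:=y^0_\alpha$ and $X_0$ be as in Proposition~\ref{prp:towers}.
Choose infinite sets $r_\alpha\sub y_\alpha\sm y_{\alpha+1}$, coinfinite in $y_\alpha\sm y_{\alpha+1}$, so sparse that $\{r_\alpha:\alpha<\fc\}$ is dominating.
Put $x_\alpha:=y_\alpha\sm r_\alpha$.
Then $y_{\alpha+1}\as x_\alpha\sub y_\alpha$, and both differences are infinite.
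So $S:=\{x_\alpha:\alpha<\fc\}$ is an unbounded tower.
Towers are $\le^*$-increasing and $\fb=\fc$, so $S$ is a $\fb$-scale.

No element of $S\cup\Fin$ is a finite modification of an element of $X_0$.
Hence the symmetric difference maps $(S\cup\Fin)\times X_0$ continuously into $\roth$.
The image contains all sets $r_\alpha$, and thus it is dominating.
\end{proof}

\section{Comments and open problems}

\subsection{Splitting properties}

A set satisfies $\Split(\cA,\cB)$ if each of its covers in $\cA$ contains two disjoint subcovers in $\cB$.
Let $\Lambda$ be the class of open covers on which all traces are infinite.
Scheepers~\cite{coc1} proved that $\sone(\Om,\Om)$ implies $\Split(\Om,\Om)$, and that the Rothberger property implies $\Split(\Lambda,\Lambda)$.
The following answers both parts of~\cite[Problem 8.1]{OPIT}.

\begin{cor}
For sets of reals, $\Split(\Om,\Tau)$ is equivalent to $\wt$ and implies $\Split(\Lambda,\Lambda)$.
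If $\fp=\fc$, then it does not imply $\Split(\Tau,\Ga)$.
\end{cor}

\begin{proof}
Clearly, $\Split(\Om,\Tau)$ implies $\wt$.
By Theorem~\ref{thm:roth}, a set satisfying $\wt$ satisfies $\Split(\Lambda,\Lambda)$ and $\Split(\Om,\Om)$.
Each of two disjoint $\w$-subcovers then contains a $\tau$-cover.
Finally, the set from Theorem~\ref{thm:main} fails $\tg$, and hence $\Split(\Tau,\Ga)$.
\end{proof}

\subsection{Subsets of the real line}

Theorems~\ref{thm:roth} and~\ref{thm:sone} for open covers apply to arbitrary subsets of $\mathbb{R}$.
Indeed, $\wt$ and $\sone(\Ga,\Tau)$ pass from a space $X$ to a closed subspace $C$: replace each relatively open set $U\sub C$ by $U\cup(X\sm C)$.
The Cantor space satisfies neither $\sone(\Op,\Op)$ nor $\sone(\Ga,\Ga)$~\cite{coc2}.
By our theorems, it satisfies neither $\wt$ nor $\sone(\Ga,\Tau)$.
So a subset of $\mathbb{R}$ with either property contains no interval, and it embeds in $\PN$.

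\subsection{Open problems}

The sets constructed in Section~2 are unbounded.
We do not know whether failure of the Hurewicz property is unavoidable.

\begin{prob}
Is every Hurewicz set of reals that satisfies $\wt$ a $\gamma$-set?
\end{prob}

Uncountable $\gamma$-sets exist whenever $\fp=\fb$~\cite{OT}, whereas our recursion has to enumerate all covers.

\begin{prob}
Does $\fp=\fb$ imply that some set of reals satisfies $\wt$ and is not a $\gamma$-set?
\end{prob}

The last problem asks for an analogue of Theorem~\ref{thm:roth} in the second row.

\begin{prob}
Does $\sfin(\Ga,\Tau)$ imply $\sone(\Ga,\Om)$?
\end{prob}

\end{document}
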